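\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\DeclareMathOperator\ind{ind}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\str{str}
\DeclareMathOperator\Str{Str}
\DeclareMathOperator\Mp{Mp}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Op{Op}
\DeclareMathOperator\Td{Td}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\pp}{\mathsf p}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
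\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Index Formulas for Arbitrary Groups of Linear Canonical Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elliptic operators built from Shubin pseudodifferential operators and a group $G$ of metaplectic operators. Savin and Schrohe found a fixed point formula for the index when $G$ is isometric and has polynomial growth. We prove such a formula for smooth symbols and every $G$, with neither assumption. It covers all elliptic operators if $G$ has the Haagerup property, but not if $G$ is an infinite isometric group with property (T). For every isometric group we give a second formula, of Kirillov type, which holds for all elliptic operators.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a group of metaplectic operators $\Phi_g$ on $L^2(\R^n)$. This article is concerned with the Fredholm index of the operators
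\begin{equation}\label{gop}
D=\sum_{g\in G}D_g\Phi_g ,
\end{equation}
whose coefficients $D_g$ are pseudodifferential operators of Shubin type. Among the possible $\Phi_g$ are the Fourier transform, dilations, and multiplications by $e^{i(Bx,x)}$. The symbol of \eqref{gop} lies in the maximal crossed product $C(\mathbb S^{2n-1})\rtimes G$, and ellipticity means that it is invertible there.

On closed manifolds, index formulas for operators with shifts are known for isometric actions of groups of polynomial growth \cite{NSS}. For nonisometric actions see \cite{SSt,PR}, and for the algebraic index of operators with quantized canonical transformations see \cite{SS3,GKN}. On $\R^n$, Savin and Schrohe \cite{SS} expressed the index of \eqref{gop} as a sum of integrals over fixed point sets, with one contribution for each conjugacy class. They assume that $G$ lies in the maximal compact subgroup $U(n)$ of the symplectic group and has polynomial growth. This excludes dilations, chirps and free groups of rotations. Their later papers \cite{SS2,SS4} add Heisenberg--Weyl operators, but the linear parts remain in $U(n)$.

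We obtain the following results.
\begin{enumerate}
\item[$(i)$] A fixed point formula holds for \emph{every} subgroup $G$ of the complex metaplectic group, as soon as the $K$-theory class of the symbol has a smooth representative (Theorem~\ref{th1}). Its weights are values of the character of the metaplectic representation. The theorem of \cite{SS} is a special case.
\item[$(ii)$] Smooth representatives always exist if $G$ has the Haagerup property. This includes all amenable groups, all subgroups of $U(2)$, and all groups when $n=1$. In contrast, every infinite $G\subset U(n)$ with property (T) has an elliptic operator of index one with no smooth representative and with all fixed point terms equal to zero (Theorem~\ref{th2}). So the growth hypothesis can simply be deleted from the theorem of \cite{SS} if and only if $n\le2$.
\item[$(iii)$] For \emph{every} $G\subset U(n)$ and \emph{every} elliptic operator, the index is the value of one explicit cyclic cocycle, given by integration over the whole phase space (Theorem~\ref{th3}). This formula is related to the fixed point formula as the Kirillov formula of \cite{BV} is to the Atiyah--Segal--Singer theorem.
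\end{enumerate}
One case is not covered. If $G$ is nonisometric and lacks the Haagerup property, we have no formula for classes without a smooth representative.

The proof in \cite{SS} rests on the $U(n)$-equivariance of the Euler operator, which does not extend to the symplectic group. We use instead the semiclassical limit, following Fedosov \cite{Fe} and Elliott, Natsume and Nest \cite{ENN}; see \cite{RWW} for an equivariant version and \cite{SS3} for indices localized at conjugacy classes. The main step is to attach to each $g\in G$ its own operator $\theta$, with coefficients in a possibly degenerate Clifford algebra, such that $\theta^2$ quantizes a logarithm of $g$ on a suitable subspace. The Jaffe--Lesniewski--Osterwalder cochains \cite{JLO} of $\theta$ then connect the operator trace with a cocycle of the kind introduced by Block and Getzler \cite{BG}. A different algebraic use of these cochains appears in \cite{PR}. The positive part of $(ii)$ adapts Lafforgue's approach \cite{La} to the Bost conjecture, and $(iii)$ uses the equivariant Bott periodicity of \cite{HKT,SS}.

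\section{Linear Canonical Transformations and Their Quantization}

\paragraph{Metaplectic operators.}
Let $V=T^*\R^n$, with points $z=(x,p)$, symplectic form $\omega=\sum dp_j\wedge dx_j$ and Poisson bracket $\{f,f'\}=f_xf'_p-f_pf'_x$. A symplectic subspace of dimension $2k$ is oriented by $\omega^k$. We write $\widehat f$ for the Weyl quantization of $f$.

The complex metaplectic group $\Mp^c(n)$ consists of the unitaries $\Phi$ on $L^2(\R^n)$ such that $\Phi\widehat f\Phi^{-1}=\widehat{f\circ S^{-1}}$ for some linear canonical transformation $S\in\Sp(n)$ and all $f$. We then say that $\Phi$ covers $S$. Each $X$ in the Lie algebra of $\Sp(n)$ has a quadratic Hamiltonian $H=H_X$, defined by $Xz=(H_p,-H_x)$, and $e^{-i\widehat H}$ covers $e^X$. The coordinates $p+ix$ identify $V$ with $\CC^n$, and
\begin{equation}\label{R}
R_{\exp X}=e^{\tr X/2}e^{-i\widehat H_X},\qquad X\in u(n),
\end{equation}
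defines an embedding $R:U(n)\to\Mp^c(n)$, see \cite[Sec.~2]{SS}.

Throughout, $G\subset\Mp^c(n)$ is a countable subgroup with the discrete topology. Countability is no restriction, since an operator involves only countably many group elements. We write $\Phi_g$ for the operator and $g$ for the transformation it covers, and put $gf=f\circ g^{-1}$. The Euclidean operator norm satisfies $\|g^{-1}\|=\|g\|\ge1$. Subgroups of $U(n)$ are embedded by $R$.

\paragraph{The semiclassical calculus.}
Let $\cS^+=\cS(V)\oplus\CC$, with the norms
$$
|f|_m=|f(\infty)|+\sum_{j\le m}[f]_{m,j},\qquad
[f]_{m,j}=\sup_{z\in V,\,|v|=1}(1+|z|)^m\big|\partial_v^j\big(f-f(\infty)\big)(z)\big| .
$$
For $0<h\le1$ let $\Op_h(f)$ be the Weyl quantization of $f(\sqrt h\,\cdot)$. Then $\Phi_g\Op_h(f)\Phi_g^{-1}=\Op_h(gf)$. The Moyal product is defined by $\Op_h(f\#f')=\Op_h(f)\Op_h(f')$. We use the following standard estimates \cite{DS,Zw}, in which $\|\cdot\|_1$ is the trace norm and $C$, $m'$ depend only on $m$ and $n$:
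\begin{equation}\label{weyl}
\begin{gathered}
|f\#f'-ff'|_m\le Ch|f|_{m'}|f'|_{m'},\\
\|\Op_h f\|\le C|f|_{m'},\qquad \|\Op_h f-f(\infty)\|_1\le Ch^{-n}|f|_{m'} .
\end{gathered}
\end{equation}

\paragraph{The character.}
Suppose that $\Phi\in\Mp^c(d)$ covers $S$ and $\det(1-S)\neq0$. The Mehlig--Wilkinson formula, proved in \cite{dG}, states that
\begin{equation}\label{MW}
\Phi=\frac{\Theta(\Phi)}{(2\pi)^{d}}\int_{\R^{2d}}e^{iM(\zeta)}\,\widehat{e^{-i\zeta\cdot z}}\,d\zeta,
\qquad |\Theta(\Phi)|=|\det(1-S)|^{-1/2},
\end{equation}
with a real quadratic form $M$. The number $\Theta(\Phi)$ is the value at $\Phi$ of the character of the metaplectic representation. On the real metaplectic group its phase is the power of $i$ computed in \cite{dG}. For $d=0$, $\Phi$ is a scalar and $\Theta(\Phi)=\Phi$.

More generally, let $W\subset V$ be a symplectic subspace of dimension $2k$, with symplectic complement $W'$. Let $\Phi$ cover $1_W\oplus S$, where $\det(1-S)\ne0$ on $W'$. A metaplectic conjugation adapted to $W\oplus W'$ brings $\Phi$ to the form $1\otimes\Phi''$ on $L^2(\R^k)\otimes L^2(\R^{n-k})$. We put $\Theta(\Phi)=\Theta(\Phi'')$. By the next lemma this is independent of the choices and invariant under conjugation.

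\begin{lemma}\label{char}
For such $\Phi$ and $f\in\cS(V)$,
$$
\lim_{h\to0}h^k\Tr(\Op_h(f)\Phi)=\frac{\Theta(\Phi)}{(2\pi)^k}\int_Wf\,\frac{\omega^k}{k!},\qquad
h^k|\Tr(\Op_h(f)\Phi)|\le C|\Theta(\Phi)|\,|f|_m,
$$
where $C$ and $m$ depend only on $n$.
\end{lemma}

\begin{proof}
The function $F(z')=\int_Wf(\cdot+z')\,\omega^k/k!$ on $W'\simeq V/W$ is a Fourier integral $F(z')=\int e^{i\zeta\cdot z'}d\mu(\zeta)$. Taking first the partial trace over $L^2(\R^k)$ and then using \eqref{MW}, we get
$$
h^k\Tr(\Op_h(f)\Phi)=\frac{\Theta(\Phi)}{(2\pi)^k}\int e^{ihM(\zeta)}d\mu(\zeta).
$$
This gives the limit. The total variation of $\mu$ does not depend on the linear coordinates on $V/W$. We estimate it on the Euclidean orthogonal complement of $W$. Since $\omega^k/k!$ is at most the Euclidean volume form of $W$, it is bounded by $C|f|_m$.
\end{proof}

Mehler's formula gives $\Op_h(e^{-|z|^2})=(1+h)^{-n}\big(\frac{1-h}{1+h}\big)^{N}$, where $N$ is the number operator. Applying the lemma to this function and to a diagonal unitary matrix, we find
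\begin{equation}\label{thetaU}
\Theta(R_g)=\frac1{\det(1-g^{-1}|_{L_g^\perp})},\qquad g\in U(n),\quad L_g=\ker(g-1).
\end{equation}

\paragraph{Logarithms.}
Let $\fc\subset G$ be a conjugacy class. We shall use two ways of assigning to $g\in\fc$ a $g$-invariant symplectic subspace $W_g$ and a Hamiltonian matrix $X_g$, such that $g=e^{X_g}$ on $W_g$ and $X_g=0$ on $W_g'$.
\begin{enumerate}
\item[(A)] For any $G$: $W_g=\ker(g-1)^{2n}$, and $X_g$ is the nilpotent logarithm of $g|_{W_g}$. Here $W_g'=\im(g-1)^{2n}$.
\item[(B)] For $G\subset U(n)$: $W_g=V$ and $X_g=\log_\zeta g\in u(n)$. Here $\zeta\neq1$ is a point of the unit circle which is not an eigenvalue of $g$, and $\log_\zeta$ is the branch with cut $\R_+\zeta$ and $\log_\zeta1=0$.
\end{enumerate}
Both are equivariant under conjugation. In both cases $X_g$ and the projection $\Pi_g$ onto $W_g$ along $W'_g$ are polynomials in $g$ whose coefficients depend only on $\fc$ (and $\zeta$). Therefore
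\begin{equation}\label{poly}
\|X_g\|+\|\Pi_g\|+\sup_{|t|\le1}\|e^{tX_g}\|\le C_\fc\|g\|^{m},\qquad g\in\fc,
\end{equation}
with $m$ depending only on $n$. Lemma~\ref{char} applies to
$$
\Phi_g'=e^{i\widehat H_{X_g}}\Phi_g ,
$$
and we set $\Theta_\fc=\Theta(\Phi'_g)$. In case (B), \eqref{R} gives $\Theta_\fc=e^{\tr X_g/2}$.

\section{Elliptic Operators}

\paragraph{Ellipticity.}
We keep the definitions of \cite[Sec.~3]{SS}, which make sense for any $G$. All $C^*$-crossed products are maximal, and their elements are written $\sum a_g\delta_g$. Let $\Psi$ be the $C^*$-algebra generated by the classical Shubin operators of order zero. The group acts on $\Psi$ by conjugation and on the sphere $\mathbb S^{2n-1}$ of rays in $V$. The principal symbol induces $\sigma:\Psi\rtimes G\to C(\mathbb S^{2n-1})\rtimes G$.

Consider a triple $\cD=(D,P_1,P_2)$, where $P_1,P_2\in\Mat_N(C^*G)$ are projections and $D=P_2DP_1\in\Mat_N(\Psi\rtimes G)$. It is \emph{elliptic} if
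$$
r\sigma(D)=P_1,\qquad\sigma(D)r=P_2
$$
for some $r=P_1rP_2$ over $C(\mathbb S^{2n-1})\rtimes G$. In the representation $\delta_g\mapsto\Phi_g$, the operator $D:\im P_1\to\im P_2$ is then Fredholm. Its index is denoted by $\ind\cD$.

\paragraph{Difference construction.}
Let $\overline V=V\cup\mathbb S^{2n-1}$ be the radial compactification. Lift $\sigma(D)$ and $r$ to matrices $a=P_2aP_1$ and $b=P_1bP_2$ over $C(\overline V)\rtimes G$, and put
\begin{equation}\label{milnor}
P=\begin{pmatrix}c\\ a\end{pmatrix}\begin{pmatrix}c&(P_1+c)b\end{pmatrix},\qquad c=P_1-ba .
\end{equation}
The product of the two factors in the opposite order is $P_1$. Hence $P$ is an idempotent. It is a matrix over $C_0(V)^+\rtimes G$, with value $P(\infty)=0\oplus P_2$ at infinity. The class
$$
[\sigma(\cD)]=[P]-[P(\infty)]\in K_0(C_0(V)\rtimes G)
$$
corresponds to the symbol under excision and does not depend on the lifts. For $G\subset U(n)$ it is the class used in \cite{SS}. We say that an idempotent matrix $P$ over $C_0(V)^+\rtimes G$ \emph{represents} the class $[P]-[P(\infty)]$.

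\paragraph{Smooth symbols.}
Let $\cA$ be the algebraic crossed product of $\cS^+$ and $G$, and let $\cA^m$ be its completion in the norm
\begin{equation}\label{norm}
\|a\|_m=\sum_{g\in G}\Big(\|g\|^{3m}|a_g(\infty)|+\sum_{j\le m}\frac{\|g\|^{2m-j}}{j!}[a_g]_{m,j}\Big).
\end{equation}
This norm is submultiplicative. Indeed, under $f\mapsto gf$ each derivative costs a factor $\|g\|$, and the weight $(1+|z|)^m$ costs $\|g\|^m$. In a product of two Schwartz functions one uses the Leibniz rule and puts the weight on the first factor. So $\cA^m$ is a Banach algebra.

\begin{definition}
A class in $K_0(C_0(V)\rtimes G)$ is \emph{smooth} if it is represented by an idempotent matrix over $\cA^{m_0}$. Here $m_0$ is a sufficiently large integer depending only on $n$; it is fixed in Section~\ref{sec-proof}.
\end{definition}

\begin{lemma}\label{smooth}
Suppose that the coefficients of each of $\sigma(D)$, $r$, $P_1$, $P_2$ satisfy
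$$
\sum_g\|g\|^m\|a_g\|_{C^m(\mathbb S^{2n-1})}<\infty\quad\text{for all }m.
$$
Then $[\sigma(\cD)]$ is smooth.
\end{lemma}

\begin{proof}
Extend functions on the sphere by homogeneity of degree zero. Let $\chi$ be a smooth radial function equal to $0$ for $|z|\le1/2$ and to $1$ for $|z|\ge1$. The function $g\chi-\chi$ is supported in $(2\|g\|)^{-1}\le|z|\le\|g\|$. Hence $G$ acts on the Fr\'echet algebra $\cS(V)\oplus\chi C^\infty(\mathbb S^{2n-1})$ with bounds polynomial in $\|g\|$. The families in this algebra that are summable against all powers of $\|g\|$ are therefore closed under the crossed product multiplication. Take $a=P_2\chi\sigma(D)P_1$ and $b=P_1\chi rP_2$ in \eqref{milnor}. Then $P-P(\infty)$ is such a family with coefficients in $\cS(V)$, so $P$ is a matrix over every $\cA^m$.
\end{proof}

For $G\subset U(n)$ the condition is just absolute summability in $C^\infty$. The smooth symbols of \cite{SS} satisfy it.

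\paragraph{Twisted Euler operators.}
Let $G\subset U(n)$. We recall some facts from \cite[Sec.~5]{SS}, which are proved there with no growth assumption. There is a unitary representation $\lambda$ of $U(n)$ on $\Lambda^{ev}\CC^n\oplus\Lambda^{odd}\CC^n$ and an elliptic operator $\cE$ of order zero from even to odd forms which commutes with $R\otimes\lambda$. It is surjective, and its kernel is spanned by one invariant vector.

Extend $\delta_g\mapsto\lambda(g)\otimes\delta_g$ to a homomorphism on $C^*G$, also called $\lambda$. For a projection $\pp$ over $C^*G$, let $\cE_\pp$ be the restriction of $\cE$ to the range of $\lambda(\pp)$. If $\varepsilon$ denotes the trivial representation, then
\begin{equation}\label{euler}
\ind\cE_\pp=\rk\varepsilon(\pp).
\end{equation}
Equivariant Bott periodicity states that
\begin{equation}\label{bott}
K_0(C^*G)\longrightarrow K_0(C_0(V)\rtimes G),\qquad[\pp]\longmapsto[\sigma(\cE_\pp)],
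\end{equation}
is an isomorphism. Let $Q$ be the idempotent \eqref{milnor} for $\cE$ itself, formed with a radial cut-off. It is a matrix over $\cS^+$ with $gQ=\lambda(g)^{-1}Q\lambda(g)$ for $g\in U(n)$, and $Q\lambda(\pp)$ represents $[\sigma(\cE_\pp)]$.

\section{The Index Theorems}

\paragraph{Algebraic preliminaries.}
Let $G$ act on a unital algebra, and let $\varphi=\{\varphi_g\}_{g\in G}$ be a family of $(l+1)$-linear forms on it. We call $\varphi$ \emph{equivariant} if
$\varphi_{\gamma g\gamma^{-1}}(\gamma f_0,\dots,\gamma f_l)=\varphi_g(f_0,\dots,f_l)$ for all $\gamma\in G$. A family defined on one conjugacy class is extended by zero. On matrices over the algebraic crossed product we set
\begin{equation}\label{tilde}
\widetilde\varphi(a_0,\dots,a_l)=\sum_{g_0,\dots,g_l}\tr\varphi_{g_0\cdots g_l}\big(a_{0,g_0},\,g_0a_{1,g_1},\dots,\,g_0\cdots g_{l-1}a_{l,g_l}\big),
\end{equation}
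where $\tr$ is the cyclic contraction of the matrix indices.

Let $b$ and $B$ be the differentials of cyclic cohomology \cite{Co}. They act on $\varphi_g$ in twisted form: an entry $f$ moved from the last place to the first is replaced by $g^{-1}f$. The map $\varphi\mapsto\widetilde\varphi$ commutes with $b$ and $B$. To see this, note that moving $a_l$ to the front replaces $g=g_0\cdots g_l$ by $g_lgg_l^{-1}$, and apply equivariance with $\gamma=g_l$.

\paragraph{Twisted cocycles.}
Let $W\subset V$ be symplectic of dimension $2k>0$, and let $X$ preserve $W$. Put $\Delta_l=\{0\le t_1\le\dots\le t_l\le1\}$. For $f_j\in\cS^+$ we define (cf.~\cite{BG})
\begin{multline}\label{tau}
\tau_{W,X}(f_0,\dots,f_{2k})\\
=\frac{(2k)!}{k!}\Big(\frac{-1}{2\pi i}\Big)^k\int_{\Delta_{2k}}\!dt\int_Wf_0\,d(f_1\circ e^{t_1X})\wedge\dots\wedge d(f_{2k}\circ e^{t_{2k}X}).
\end{multline}
For $W=0$ we put $\tau_{W,X}(f_0)=f_0(0)-f_0(\infty)$. Given a conjugacy class $\fc$ with logarithms of type (A) or (B), let $\tau_\fc$ be the equivariant family $\{\tau_{W_g,X_g}\}_{g\in\fc}$.

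\begin{lemma}\label{cocycle}
$\widetilde\tau_\fc$ is a cyclic cocycle on $\cA$. It extends continuously to $\cA^m$ for some $m$ depending only on $n$.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{poly}, and the case $k=0$ is clear. Let $k>0$ and $f(t)=f\circ e^{tX}$. The form $f_0\,df_1(t_1)\wedge\dots\wedge df_{2k+1}(t_{2k+1})$ vanishes on $W$ for reasons of degree. Contract it with the vector field $Xz$, which turns $df_j(t_j)$ into $\partial_{t_j}f_j(t_j)$, and integrate over $\Delta_{2k+1}\times W$. Since $f(1)=g^{-1}f$ on $W$, the boundary terms add up to a nonzero multiple of $b\tau_{W,X}$. Hence $b\widetilde\tau_\fc=0$. By Stokes' theorem, $\widetilde\tau_\fc$ vanishes if its first argument is $1$. The equation $b\widetilde\tau_\fc(1,a_0,\dots,a_{2k})=0$ is then the cyclicity condition.
\end{proof}

\paragraph{The fixed point formula.}
For an idempotent matrix $P$ over $\cA^{m_0}$ we define the \emph{topological index localized at} $\fc$ by
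\begin{equation}\label{indt}
\ind_t(P)(\fc)=\Theta_\fc\,\widetilde\tau_\fc(P,\dots,P),
\end{equation}
using logarithms of type (A).

\begin{theorem}\label{th1}
Let $G\subset\Mp^c(n)$ be arbitrary, and let $\cD$ be elliptic. If $[\sigma(\cD)]$ is represented by an idempotent matrix $P$ over $\cA^{m_0}$, then
\begin{equation}\label{main}
\ind\cD=\sum_{\fc\subset G}\ind_t(P)(\fc).
\end{equation}
The series over the conjugacy classes converges absolutely.
\end{theorem}

Suppose that the elements of $\fc$ have no nontrivial Jordan block with eigenvalue $1$. Then $X_g=0$, $W_g$ is the fixed point set $L_g$, and
\begin{equation}\label{simple}
\ind_t(P)(\fc)=\Theta_\fc\sum_{g\in\fc}\int_{L_g}\tr\Big(P\exp\Big(-\frac{dP\,dP}{2\pi i}\Big)-P(\infty)\Big)_g .
\end{equation}
For $G\subset U(n)$ this holds for all $\fc$, and \eqref{main} becomes the formula of \cite{SS}. Indeed, \eqref{thetaU} is their weight $1/\det(1-g|_{L_g^\perp})$, with the determinant taken in the coordinates $p-ix$ of \cite[Sec.~4]{SS}.

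\paragraph{The range of the fixed point formula.}
Recall that a group has the Haagerup property if it admits a metrically proper isometric action on a Hilbert space.

\begin{theorem}\label{th2}
\textup{(a)} If $G\subset\Mp^c(n)$ has the Haagerup property, then every class in $K_0(C_0(V)\rtimes G)$ is smooth. Thus \eqref{main} computes the index of every elliptic operator.

\textup{(b)} Let $G\subset U(n)$ be infinite with property \textup{(T)}, and let $\pp\in C^*G$ be the Kazhdan projection. Then $\ind\cE_\pp=1$, while all coefficients of the representative $Q\lambda(\pp)$ are zero. Moreover, $[\sigma(\cE_\pp)]$ is not smooth.
\end{theorem}

\begin{corollary}
Formula \eqref{main} applies to all elliptic operators if $G$ is amenable, if $G\subset U(2)$, or if $n=1$. For each $n\ge3$ there are a finitely generated $G\subset U(n)$ and an elliptic operator to which it does not apply.
\end{corollary}

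\begin{proof}
Amenable groups have the Haagerup property, and so do all countable subgroups of $GL(2,\CC)$ by \cite{GHW}. The property passes to subgroups, to direct products and to extensions with finite kernel. This settles $n=1$, because $\Mp^c(1)$ is a double cover of $SL(2,\R)\times U(1)$.

For $n\ge3$ take the matrices in $SU(3)$ with entries in $\mathbb Z[i,1/5]$. As $-1$ is a square in $\mathbb Q_5$, they form an $S$-arithmetic lattice in $SU(3)\times SL(3,\mathbb Q_5)$. This lattice is infinite and has property (T), so it is finitely generated; see \cite{Ma,BHV}.
\end{proof}

\paragraph{A formula for all isometric groups.}
Fix distinct points $\zeta_0,\dots,\zeta_n\ne1$ of the unit circle. The open sets $\{g:\det(\zeta_j-g)\ne0\}$ cover $U(n)$. Let $\{\eta_j\}$ be a subordinate partition of unity by smooth class functions, and put
\begin{equation}\label{kappa}
\kappa_g=\sum_{j=0}^n\eta_j(g)\Td(\log_{\zeta_j}g)\,\tau_{V,\log_{\zeta_j}g},\qquad
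\Td X=\det\frac X{1-e^{-X}} .
\end{equation}
Unlike the terms of \eqref{main}, this family depends smoothly on $g$. By Lemma~\ref{cocycle}, $\widetilde\kappa$ is a cyclic $2n$-cocycle on $\cA$ for each $G\subset U(n)$.

Let $\cC^m$ be the completion of $\cA$ in the norm
$$
\|a\|^*_m=\|a(\infty)\|+\sum_{j+|\alpha|\le m}\big\|(1+|z|)^j\partial^\alpha(a-a(\infty))\big\| .
$$
Here derivatives act on the coefficients, and the norms on the right are the $C^*$-norms. In particular $\cC^0=C_0(V)^+\rtimes G$.

\begin{theorem}\label{th3}
Let $G\subset U(n)$ be arbitrary, and let $m$ be large enough in terms of $n$. Then $\widetilde\kappa$ extends continuously to the Banach algebra $\cC^m$. For every elliptic $\cD$, the class $[\sigma(\cD)]$ is represented by the image of an idempotent matrix $P$ over $\cC^m$, and for any such $P$
$$
\ind\cD=\widetilde\kappa(P,\dots,P).
$$
\end{theorem}

\section{Localized Analytic Indices}

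In this section and the next, $m$ and $m'$ denote integers that depend only on $n$ and may increase from line to line. Multilinear identities and estimates are proved on $\cA$ and extend to the completions by continuity.

Let $\mathcal B$, $\cK$ and $\cL^1$ be the bounded, compact and trace class operators on $L^2(\R^n)$. We form the Banach crossed products $\ell^1(G,\mathcal B)$ and $\cL=\ell^1(G,\cL^1\oplus\CC)$ for the action by conjugation. For each conjugacy class, the formula
$$
\Tr_\fc A=\sum_{g\in\fc}\Tr\big((A_g-A_g(\infty))\Phi_g\big)
$$
defines a continuous trace on $\cL$. Here $A_g(\infty)$ is the scalar part of $A_g$.

Let $P$ be an idempotent matrix over $\cA^m$, and let $A_h=\Op_h(P)$, applied coefficientwise. It depends continuously on $h>0$ in $\cL$. By \eqref{weyl}, $A_h-A_h^2$ is $O(h)$ in $\ell^1(G,\mathcal B)$ and $O(h^{1-n})$ in the ideal $\ell^1(G,\cL^1)$. So for $h\le h_0$, with $h_0$ small, the series
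\begin{equation}\label{riesz}
E_h=A_h+\Big(A_h-\frac12\Big)\sum_{j\ge1}\binom{2j}j(A_h-A_h^2)^j
\end{equation}
converges in $\cL$, locally uniformly in $h$. Its sum is an idempotent, because $(2A-1)^2=1-4(A-A^2)$ and $\sum_{j\ge0}\binom{2j}jt^j=(1-4t)^{-1/2}$. Hence the \emph{localized analytic index}
$$
\ind(P)(\fc)=\Tr_\fc E_h
$$
is independent of $h$. These numbers are absolutely summable over $\fc$.

\begin{proposition}\label{sum}
If $P$ represents $[\sigma(\cD)]$, then $\ind\cD=\sum_\fc\ind(P)(\fc)$.
\end{proposition}

\begin{proof}
Let $\mathfrak I=C_0((0,1],\cK)$. For classical Shubin symbols $f,f'$ of order zero, the family $\Op_h(f)\Op_h(f')-\Op_h(ff')$ lies in $\mathfrak I$, and $\|\Op_h(f)\|\to\sup|f|$ as $h\to0$, see \cite{Zw}. So the families $\Op_h(f)$ and $\mathfrak I$ generate a $G$-$C^*$-algebra $\mathfrak B$ with $\mathfrak B/\mathfrak I=C(\overline V)$. The preimage $\mathfrak A$ of $C_0(V)$ consists of families of compact operators.

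The maximal crossed product is exact and $\mathfrak I\rtimes G$ is contractible. Evaluation at $h=1$, followed by $\delta_g\mapsto\Phi_g$, therefore defines
$$
\mu:K_0(C_0(V)\rtimes G)\simeq K_0(\mathfrak A\rtimes G)\longrightarrow K_0(\cK)=\mathbb Z .
$$
We compute $\mu[\sigma(\cD)]$ in two ways.

First, lift $\sigma(D)$ and $r$ to $\mathfrak B\rtimes G$ and apply \eqref{milnor}. This gives a lift of $[\sigma(\cD)]$. At $h=1$ we obtain the usual index idempotent of a compact perturbation of $D:\im P_1\to\im P_2$. Hence $\mu[\sigma(\cD)]=\ind\cD$.

Second, $h\mapsto A_{\min(h,h_0)}$ is a matrix over $\ell^1(G,\mathfrak A^+)$ that lifts $P$. The estimates \eqref{weyl} hold coefficient by coefficient, so \eqref{riesz} converges in this algebra for small $h_0$. It gives an idempotent lift of $P$ whose value at $h=1$ is $E_{h_0}$. For two idempotent operators with trace class difference, the corresponding element of $K_0(\cK)$ is the trace of the difference. Hence $\mu[\sigma(\cD)]=\sum_\fc\Tr_\fc E_{h_0}$.
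\end{proof}

\section{Proof of the Fixed Point Formula}\label{sec-proof}

Theorem~\ref{th1} follows from Proposition~\ref{sum} and the first part of the following statement, which treats each conjugacy class separately.

\begin{proposition}\label{local}
There is an integer $m_0$, depending only on $n$, such that for every idempotent matrix $P$ over $\cA^{m_0}$ and every conjugacy class $\fc$
$$
\ind(P)(\fc)=\begin{cases}\Theta_\fc\,\widetilde\tau_\fc(P,\dots,P)&\text{for logarithms of type \textup{(A)}},\\
\Td(X_g)\,\widetilde\tau_\fc(P,\dots,P),\quad g\in\fc,&\text{for logarithms of type \textup{(B)}}.\end{cases}
$$
\end{proposition}

The proof occupies the rest of this section. Constants may depend on $\fc$, but not on $g\in\fc$ or on $h$.

\paragraph{1. The operator $\theta$.}
Fix $g\in\fc$ and write $W=W_g$, $\dim W=2k$, $X=X_g$, $H=H_X$. Choose a basis $e_1,\dots,e_{2k}$ of $W$, and let $z^\mu$ be the dual linear functions vanishing on $W'$. Let $y_\mu$ be the linear function with $\{y_\mu,f\}=\partial_\mu f$, the derivative along $e_\mu$. Then $z^\mu=\sum_\nu\{z^\mu,z^\nu\}y_\nu$. Since $H$ is a quadratic form in the $z^\mu$, there is a unique symmetric matrix $q$ with
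$$
iH=\frac12\sum q^{\mu\nu}y_\mu y_\nu .
$$
Let $Cl$ be the Clifford algebra with odd generators $\xi^\mu$ and relations $\xi^\mu\xi^\nu+\xi^\nu\xi^\mu=q^{\mu\nu}$. Let $\str:Cl\to\CC$ be the functional which vanishes on products of fewer than $2k$ generators and satisfies
$$
dz^{\mu_1}\wedge\dots\wedge dz^{\mu_{2k}}=\str(\xi^{\mu_1}\cdots\xi^{\mu_{2k}})\,\omega^k/k!\quad\text{on }W.
$$
It is a supertrace, since the supercommutator with a generator lowers the filtration degree. We put $\Str=\Tr\otimes\str$ and
$$
\theta=-i\sum_\mu\widehat y_\mu\,\xi^\mu .
$$
These objects do not depend on the basis, and they are equivariant under conjugation in $G$. From $\widehat y_\mu\widehat y_\nu=\widehat{y_\mu y_\nu}+\frac i2\{y_\mu,y_\nu\}$ we get
\begin{equation}\label{theta}
\theta^2=-i\widehat H+\Omega,\qquad\Omega=\frac i2\sum\omega(e_\mu,e_\nu)\xi^\mu\xi^\nu .
\end{equation}
So $e^{t\theta^2}=e^{-it\widehat H}e^{t\Omega}$ is a smooth one-parameter group on $\cS(\R^n)\otimes Cl$ which commutes with $\theta$. Consequently
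\begin{equation}\label{comm}
e^{-t\theta^2}[\theta,\Op_hf]e^{t\theta^2}=\sqrt h\sum_\mu\Op_h\big(\partial_\mu(f\circ e^{tX})\big)\xi^\mu .
\end{equation}
The operator $\Phi'_g$ commutes with each $\widehat y_\mu$. Thus $\theta$ also commutes with
$$
\rho_g=e^{\theta^2}\Phi_g'=\Phi_g\,e^\Omega .
$$

\begin{lemma}\label{cliff}
Put $J=i^{-k}\str e^\Omega$. Then $J=1$ in case \textup{(A)}, and $J=\Theta_\fc/\Td X$ in case \textup{(B)}. In a Euclidean orthonormal basis of $W$, the numbers $q^{\mu\nu}$, $\str(\xi^1\cdots\xi^{2k})$ and the coefficients of $e^{t\Omega}$, $|t|\le1$, are $O(\|g\|^m)$.
\end{lemma}

\begin{proof}
Both $J$ and the characteristic polynomial of left multiplication by $\Omega$ are continuous functions of $X$, invariant under symplectic conjugation. By the Jacobson--Morozov theorem, the orbit of a nilpotent $X$ has $0$ in its closure. For $X=0$, $Cl$ is the exterior algebra and $\Omega=i\omega$. Thus in case (A) we have $J=1$ and $\Omega^{4^k}=0$.

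In case (B), choose unitary coordinates with $H=\sum\alpha_j(x_j^2+p_j^2)/2$. The eigenvalues of $X$ are $i\alpha_j$, where $|\alpha_j|<2\pi$. Now $\Omega$ is the sum of the commuting elements $\Omega_j=i\xi^{p_j}\xi^{x_j}$, and $\Omega_j^2=-\alpha_j^2/4$. Hence
$$
J=\prod_j\frac{\sin(\alpha_j/2)}{\alpha_j/2}=\frac{e^{\tr X/2}}{\Td X}.
$$

In an orthonormal basis, $y_\mu$ has norm $1$ and $z^\mu$ has norm at most $\|\Pi_g\|$. Up to sign, $\str(\xi^1\cdots\xi^{2k})$ is the Pfaffian of $(\{z^\mu,z^\nu\})$. So the first two bounds follow from \eqref{poly}. The last one holds in case (A) because $e^{t\Omega}$ is a polynomial in $\Omega$ of degree less than $4^k$. In case (B) all the data are bounded.
\end{proof}

\paragraph{2. Transgression.}
For $0\le s\le1$ put $A(t)=e^{-ts^2\theta^2}Ae^{ts^2\theta^2}$ and
$$
\langle A_0,\dots,A_l\rangle_s=\int_{\Delta_l}\Str\big(A_0A_1(t_1)\cdots A_l(t_l)\,e^{-s^2\theta^2}\rho_g\big)\,dt .
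$$
Given $f_j\in\cS^+$, let $F_j=\Op_h(f_j)$ and $F_j'=[s\theta,F_j]$. Define
\begin{align*}
\varphi^s_l(f_0,\dots,f_l)&=\langle F_0,F_1',\dots,F_l'\rangle_s&&(l\text{ even}),\\
\psi^s_l(f_0,\dots,f_l)&=\sum_{j=0}^l(-1)^j\langle F_0,F_1',\dots,F_j',\theta,F_{j+1}',\dots,F_l'\rangle_s&&(l\text{ odd}),
\end{align*}
with the conventions $\varphi^s_0(1)=0$ and $\psi_{-1}^s=0$. Every trace here contains a factor with kernel in $\cS(\R^{2n})$. The other factors act continuously on $\cS(\R^n)$ and on its dual. So the traces exist, factors may be permuted cyclically, and we may differentiate in $s$ and $t$.

These are normalized cochains on $(\cS^+,\#)$. They satisfy the transgression formula of \cite{GS}, in its twisted form \cite{KL}:
\begin{equation}\label{trans}
\frac d{ds}\varphi^s_l=-b\psi^s_{l-1}-B\psi^s_{l+1}.
\end{equation}
The usual proof applies, since it needs only the operations just justified and $[\theta,\rho_g]=0$, and not the self-adjointness of $\theta$. We recall it. Form the sum defining $\psi_l^s$ for even $l$, and take the supercommutator with $s\theta$ under the supertrace. The result is zero, and it consists of three kinds of terms.
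\begin{itemize}
\item Those in which the commutator falls on $F_0$ give $-B\psi^s_{l+1}$, by cyclicity and subdivision of the simplex.
\item Those in which it falls on $F'_j$ contain $[s^2\theta^2,F_j](t)=-\partial_tF_j(t)$. Integration in $t$ gives $-b\psi^s_{l-1}$, minus the part of $d\varphi_l^s/ds$ that comes from differentiating the $F'_j$.
\item Those in which it falls on $\theta$ contain $2s\theta^2$. By Duhamel's formula they give minus the remaining part of $d\varphi_l^s/ds$.
\end{itemize}
As $g$ runs over $\fc$, the cochains form equivariant families. Hence \eqref{trans} also holds for $\widetilde\varphi^s_l$ and $\widetilde\psi^s_l$ on $(\cA,\#)$.

\paragraph{3. Estimates and limits.}
We only need $l\le2n+3$. In each term of $\psi_l^s$, the factor $\theta$ commutes with the exponentials and can be joined to a neighbouring $F_j'$. We have $\widehat y_\mu\Op_h(f)=h^{-1/2}\Op_h(y_\mu\#f)$, and similarly for the opposite order. Each $F'_j$ contributes $\sqrt h$. Estimate one of these factors in the trace norm and the rest in the operator norm, using \eqref{weyl}, Lemma~\ref{cliff} and the unitarity of $e^{it\widehat H}$. This gives
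$$
|\psi^s_l(f_0,\dots,f_l)|\le Ch^{(l-1)/2-n}\|g\|^m\prod_j|f_j|_m .
$$
Since $|\gamma f|_m\le\|\gamma\|^{2m}|f|_m$, the weights in \eqref{norm} absorb all powers of the $\|g_j\|$ in \eqref{tilde}. Thus, uniformly in $s$,
\begin{equation}\label{psi}
|\widetilde\psi^s_l(a_0,\dots,a_l)|\le Ch^{(l-1)/2-n}\prod_j\|a_j\|_{m} .
\end{equation}

At $s=0$ we have
\begin{equation}\label{s0}
\widetilde\varphi^0_0(a)=i^kJ\Tr_\fc\Op_h(a),\qquad\widetilde\varphi^0_l=0\quad(l>0).
\end{equation}
At $s=1$ we have $e^{-\theta^2}\rho_g=\Phi_g'$. By \eqref{comm}, $\varphi^1_l(f_0,\dots,f_l)$ equals
$$
h^{l/2}\sum_{\mu}\str(\xi^{\mu_1}\cdots\xi^{\mu_l})\int_{\Delta_l}\Tr\big(\Op_h(f_{\mu,t})\Phi'_g\big)\,dt,
$$
where $f_{\mu,t}=f_0\#\partial_{\mu_1}(f_1\circ e^{t_1X})\#\cdots\#\partial_{\mu_l}(f_l\circ e^{t_lX})$; for $l=0$ the constant part of $f_0$ is omitted. This vanishes for $l<2k$. For $l\ge2k$, Lemmas~\ref{char} and \ref{cliff} together with \eqref{poly} show that the norm of $\widetilde\varphi_l^1$ on $\cA^m$ is $O(h^{l/2-k})$. For $l=2k$, Lemma~\ref{char} also gives
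\begin{equation}\label{s1}
\lim_{h\to0}\,(-1)^k\frac{(2k)!}{k!}\,\widetilde\varphi^1_{2k}=i^k\Theta_\fc\,\widetilde\tau_\fc .
\end{equation}
The convergence is pointwise on $\cA$, and hence on $\cA^m$ by the uniform bound.

\paragraph{4. Pairing with the idempotent.}
Choose $m$ so large that the preceding estimates hold. We truncate \eqref{riesz} at the level of symbols:
$$
e=P+\Big(P-\frac12\Big)\#\sum_{j=1}^n\binom{2j}j(P-P\#P)^{\#j}.
$$
Then $e\#e-e$ is a polynomial in $P-P\#P$ without terms of degree at most $n$. The number of products involved depends only on $n$. So by \eqref{weyl} there is an integer $m_0=m_0(n)$ such that, for $P$ over $\cA^{m_0}$,
\begin{equation}\label{almost}
\|e-P\|_m=O(h),\quad\|e\#e-e\|_m=O(h^{n+1}),\quad\|\Op_h(e)-E_h\|_\cL=O(h).
\end{equation}
For the last estimate, note that the tail of \eqref{riesz} is $O(h^n\cdot h^{1-n})$.

Consider the normalized chains
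$$
\ch_0=e,\qquad\ch_{2j}=(-1)^j\frac{(2j)!}{j!}\Big(e-\frac12\Big)\otimes e^{\otimes2j}.
$$
For an exact idempotent one has $b\ch_{2j}+B\ch_{2j-2}=0$. In our case this chain is a fixed linear combination of tensors with one entry $e\#e-e$ and all other entries equal to $e$ or $1$. By \eqref{trans},
\begin{multline*}
\sum_{j=0}^{n+1}(\widetilde\varphi^0_{2j}-\widetilde\varphi^1_{2j})(\ch_{2j})\\
=\int_0^1\Big(\sum_{j=1}^{n+1}\widetilde\psi^s_{2j-1}(b\ch_{2j}+B\ch_{2j-2})+\widetilde\psi^s_{2n+3}(B\ch_{2n+2})\Big)ds .
\end{multline*}
Every term on the right is $O(h)$ by \eqref{psi} and \eqref{almost}. We let $h\to0$ on the left, using \eqref{s0}, \eqref{s1} and \eqref{almost}. The constant $-1/2$ in $\ch_{2k}$ contributes nothing by Stokes' theorem. We obtain
$$
i^kJ\ind(P)(\fc)=i^k\Theta_\fc\,\widetilde\tau_\fc(P,\dots,P).
$$
With the values of $J$ from Lemma~\ref{cliff}, this proves Proposition~\ref{local} and Theorem~\ref{th1}.\qed

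\begin{remark}
The map $\{A_g\}\mapsto\{A_g\Phi_g\}$ identifies $\ell^1(G,\cL^1)$ with a completion of $\bigcup_N\Mat_N(\ell^1G)$. So the numbers \eqref{indt} are the Hattori--Stallings traces of an element of $K_0(\ell^1G)$. If $G$ satisfies the $\ell^1$-Bass conjecture, they vanish on elements of infinite order, and \eqref{main} consists only of terms of the form \eqref{simple}. This is the case for groups with the Haagerup property \cite{La,BCM}. The recent preprint \cite{OAI} announces the conjecture for all groups, together with the finiteness of the number of nonzero terms. None of our theorems depends on it.
\end{remark}

\section{Existence of Smooth Representatives}

\paragraph{Proof of Theorem~\ref{th2}(a).}
Let $B$ be a separable $G$-$C^*$-algebra. Let $\cA(B)$ be the completion of the algebraic crossed product of $\cS(V,B)$ and $G$ in the norm \eqref{norm} with $m=m_0$. It is a Banach algebra, and there is a natural map
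$$
\iota_B:K_0(\cA(B))\longrightarrow K_0(C_0(V,B)\rtimes G).
$$
We must show that $\iota_\CC$ is onto.

1. \emph{Naturality.} Both sides are homotopy invariant and split exact functors of $B$. They are also stable: an inclusion $\mathcal H\subset\mathcal H'$ of nonzero separable $G$-Hilbert spaces induces an isomorphism between the values on $B\otimes\cK(\mathcal H)$ and $B\otimes\cK(\mathcal H')$. Indeed, if $G$ acts by the unitaries $u_g$, the isometric isomorphism $\{a_g\}\mapsto\{a_gu_g\}$ reduces us to the trivial action on $\mathcal H'$. Then $\cA(B\otimes\cK)$ is the closure of the increasing union of the algebras $\Mat_N(\cA(B))$, and $K$-theory is continuous. The same argument applies to the right-hand side.

Every split exact, stable and homotopy invariant functor with values in an additive category factors through $KK^G$, see \cite{Me}. We apply this to $B\mapsto\iota_B$, with values in the category whose objects are homomorphisms of Abelian groups. It follows that $KK^G$ acts on both sides and commutes with $\iota$.

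2. \emph{Proper algebras.} Suppose that $B$ is proper. Thus $C_0(Y)$ acts on $B$ equivariantly and nondegenerately by central multipliers, for a locally compact proper $G$-space $Y$. Let $\cA_c$ consist of the finite sums $\sum a_g\delta_g$ with $a_g\in C_c(Y)\cdot C_c^\infty(V,B)$. This subalgebra of $\cA(B)$ is dense in $C_0(V,B)\rtimes G$. We claim that if $a$ is a matrix over $\cA_c$ and $1+a$ has an inverse $1+a'$ in the $C^*$-algebra, then $a'$ is a matrix over $\cA_c$.

Choose $f\in C_c(V\times Y)$ with $a=fa=af$. From $a'=-a-aa'=-a-a'a$ we get $a'=fa'f$. By properness, $f\cdot gf=0$ for all but finitely many $g$. Hence $a'$ is a finite sum with continuous, compactly supported coefficients.

It remains to show that the coefficients are smooth. Let $Z\subset Y$ be a compact neighbourhood of the projection of $\operatorname{supp}f$, and let $B_Z=B/C_0(Y\setminus Z)B$. For a finite sum $c$ and $z\in V$, let $\pi_z(c)$ be the matrix over $B_Z$ with entries
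$$
\pi_z(c)_{g,\gamma}=\big(g^{-1}c_{g\gamma^{-1}}\big)(z),\qquad g,\gamma\in G .
$$
The map $\pi_z$ is multiplicative. For $c=a$ or $c=a'$, an entry vanishes unless both $gZ$ and $\gamma Z$ meet $Z$. So $1+\pi_z(a')=(1+\pi_z(a))^{-1}$ is an identity between matrices of a fixed finite size, and $\pi_z(a')$ is smooth in $z$. Its entry at $(1,g^{-1})$ is the image of $a'_g(z)$. The map $B\to B_Z$ is isometric on the ideal $C_0(\operatorname{int}Z)B$, which contains $a'_g(z)$. This proves the claim.

It follows that a matrix over $\cA_c^+$ has the same spectrum over $\cA(B)^+$ as over the $C^*$-algebra. Approximate a given idempotent by such a matrix and apply the holomorphic functional calculus over $\cA(B)^+$. This shows that $\iota_B$ is onto.

3. \emph{Conclusion.} By the Higson--Kasparov theorem \cite{HK}, a countable group with the Haagerup property has a separable proper algebra $B$ and elements $\beta\in KK^G(\CC,B)$, $\alpha\in KK^G(B,\CC)$ with $\beta\otimes_B\alpha=1$. Given $x\in K_0(C_0(V)\rtimes G)$, step 2 provides $y$ with $\beta_*x=\iota_By$. By step 1, $x=\alpha_*\beta_*x=\iota_\CC(\alpha_*y)$.\qed

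\paragraph{Proof of Theorem~\ref{th2}(b).}
In every unitary representation, $\pp$ acts as the projection onto the invariant vectors. So $\ind\cE_\pp=1$ by \eqref{euler}. As $G$ is infinite, $\pp$ vanishes in the regular representation. Thus all $\pp_g$ are zero, and so are the coefficients $Q\lambda(g)\pp_g$ of $Q\lambda(\pp)$.

Suppose that an idempotent $P$ over $\cA^{m_0}$ represents the same class. For a finite-dimensional unitary representation $\pi$ of $U(n)$ put
\begin{equation}\label{twist}
T_\pi a=\sum_g\pi(g)\otimes a_g\delta_g .
\end{equation}
This is a continuous homomorphism both on $\cA^{m_0}$ and on the maximal crossed product. Hence $T_\pi P$ represents the symbol of $\cE_{T_\pi\pp}$, whose index is $\rk\pi(\pp)$. By \eqref{tilde}, passing from $P$ to $T_\pi P$ multiplies $\ind_t(P)(\fc)$ by $\tr\pi(\fc)$. Theorem~\ref{th1} now gives
$$
\sum_\fc\ind_t(P)(\fc)\tr\pi(\fc)=\rk\pi(\pp)=\int_{\overline G}\tr\pi(g)\,dg,
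$$
where $dg$ is the normalized Haar measure on the closure of $G$.

Let $\pi$ run over the tensor products of the standard representation and its conjugate. By the Stone--Weierstrass theorem, the image of $dg$ under $\tr:\overline G\to\CC$ is the atomic measure with masses $\ind_t(P)(\fc)$ at the points $\tr\fc$. However, the identity component of $\overline G$ is nontrivial, and $\tr$ is a nonconstant real analytic function on it, since $\tr g=n$ only for $g=1$. Its level sets in this component are null sets. So the image of $dg$ is not concentrated on a countable set, a contradiction.\qed

\section{Proof of the Formula for Isometric Groups}

In this section $G\subset U(n)$, and we prove Theorem~\ref{th3}.

\paragraph{The algebra $\cC^m$.}
Let $u$ be a matrix entry of a finite-dimensional unitary representation $\pi$ of $U(n)$ in an orthonormal basis. The map $M_ua=\sum u(g)a_g\delta_g$ is an entry of the $*$-homomorphism \eqref{twist}. It is therefore contractive for the $C^*$-norm.

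By the Leibniz and chain rules, $\partial^\alpha(aa')$ is a linear combination of terms $M_u(\partial^\beta a)\,\partial^\gamma a'$ with $|\beta|+|\gamma|=|\alpha|$. The function $1+|z|$ is $G$-invariant and can be attached to either factor. So for $m\ge1$
$$
\|aa'\|^*_m\le C\big(\|a\|^*_m\|a'\|^*_{m-1}+\|a\|^*_{m-1}\|a'\|^*_m\big),
$$
and the same holds for matrices. In particular $\cC^m$ is a Banach algebra. Applying the inequality to $a^N\cdot a^N$ and letting $N\to\infty$, we see that the spectral radius of $a$ in $\cC^m$ equals that of its image in $\cC^{m-1}$, and hence in $\cC^0$. The image of $\cC^m$ is dense. It follows that a matrix over $\cC^m$ is invertible whenever its image over $\cC^0$ is.

Consequently $K_0(\cC^m)\to K_0(\cC^0)$ is an isomorphism. Surjectivity follows by approximation and holomorphic functional calculus. For injectivity, let the images of idempotents $P$ and $P'$ be conjugate, and let $v$ be a matrix over $\cC^m$ whose image is close to the conjugating element. Then $P'vP+(1-P')v(1-P)$ is invertible and conjugates $P$ to $P'$.

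\paragraph{Continuity of the cocycle.}
The cocycle $\widetilde\kappa$ does not depend on the constant parts of its arguments, so let $a\in\cA$ with $a(\infty)=0$. For $u$ as above put $a_u=\sum_gu(g)a_g\in\cS(V)$. Represent $C_0(V)\rtimes G$ on $L^2(V)$ by multiplications and shifts. Applying $M_u((1+|z|)^{n+1}a)$ to the invariant vector $(1+|z|)^{-n-1}$ gives $a_u$. Hence
$$
\|a_u\|_{L^2(V)}\le C\|(1+|z|)^{n+1}a\| .
$$
The same bound holds for derivatives of $a$ multiplied by weights. By the Sobolev embedding theorem, for each $m$ there is an $m'$ with
\begin{equation}\label{au}
|a_u|_m\le C\|a\|^*_{m'},\quad\text{uniformly in }u .
\end{equation}

For $f_j\in\cS(V)$ consider the function
$$
(g_0,\dots,g_{2n})\longmapsto\kappa_{g_0\cdots g_{2n}}(f_0,\,g_0f_1,\dots,\,g_0\cdots g_{2n-1}f_{2n})
$$
on $U(n)^{2n+1}$. By \eqref{tau} and \eqref{kappa} it is smooth, and its $C^N$-norm is at most $C\prod|f_j|_m$, with $m$ depending on $N$ and $n$. Write its Peter--Weyl expansion as
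$$
\sum_{\mathbf u=(u_0,\dots,u_{2n})}u_0(g_0)\cdots u_{2n}(g_{2n})\,\Lambda_{\mathbf u}(f_0,\dots,f_{2n}).
$$
For $N$ large in terms of $n$, integration by parts with the Casimir operator gives $|\Lambda_{\mathbf u}(f_0,\dots,f_{2n})|\le c_{\mathbf u}\prod|f_j|_m$ with $\sum c_{\mathbf u}<\infty$. Inserting the expansion in \eqref{tilde}, we obtain
$$
\widetilde\kappa(a_0,\dots,a_{2n})=\sum_{\mathbf u}\Lambda_{\mathbf u}\big((a_0)_{u_0},\dots,(a_{2n})_{u_{2n}}\big).
$$
By \eqref{au}, $\widetilde\kappa$ extends continuously to $\cC^{m'}$.

From now on let $m$ be so large that $\widetilde\kappa$ is continuous on $\cC^m$. It is a cyclic cocycle, so $P\mapsto\widetilde\kappa(P,\dots,P)$ defines a homomorphism on $K_0(\cC^m)=K_0(\cC^0)$, see \cite{Co}. This homomorphism vanishes on constant idempotents. By \eqref{bott}, it remains to compare it with the index on the twisted Euler operators.

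\paragraph{The value on twisted Euler operators.}
The map $x\mapsto Q\lambda(x)$ is a bounded homomorphism from $C^*G$ to matrices over $\cC^m$, because derivatives and weights fall only on $Q$. Put $\gamma_j=g_0\cdots g_j$ and $\gamma_{-1}=1$. If $a_j=Q\lambda(g_j)\delta_{g_j}$, then the $j$th argument in \eqref{tilde} is $\lambda(\gamma_{j-1})^{-1}Q\lambda(\gamma_j)$. The constant matrices between neighbouring arguments cancel. Therefore
\begin{equation}\label{F}
\widetilde\kappa(a_0,\dots,a_{2n})=F(g_0\cdots g_{2n}),\qquad F(g)=\tr\kappa_g(Q,\dots,Q,Q\lambda(g)).
\end{equation}
The function $F$ is continuous on $U(n)$ and does not depend on $G$.

We claim that $F=1$. Let $\Gamma\subset U(n)$ be a finite cyclic group, $\pp\in\CC\Gamma$ a projection, and $P=Q\lambda(\pp)$. For $g\in\Gamma$, apply case (B) of Proposition~\ref{local} to the class $\{g\}$ with each $\zeta_j$ such that $\eta_j(g)\ne0$, and average with the weights $\eta_j(g)$. Then sum over $g$. By \eqref{euler}, Proposition~\ref{sum} and \eqref{F},
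$$
\sum_{g\in\Gamma}\pp_g=\ind\cE_\pp=\widetilde\kappa(P,\dots,P)=\sum_{g\in\Gamma}\pp_gF(g).
$$
The projections span $\CC\Gamma$, so $F=1$ on $\Gamma$. Elements of finite order are dense in $U(n)$, and the claim follows.

Now let $G\subset U(n)$ be arbitrary. By \eqref{F},
$$
\widetilde\kappa\big(Q\lambda(x_0),\dots,Q\lambda(x_{2n})\big)=\varepsilon(x_0\cdots x_{2n})
$$
for $x_j\in\CC G$, and by continuity for $x_j\in C^*G$. Hence for every projection $\pp$ over $C^*G$
$$
\widetilde\kappa\big(Q\lambda(\pp),\dots,Q\lambda(\pp)\big)=\rk\varepsilon(\pp)=\ind\cE_\pp .
$$
This proves Theorem~\ref{th3}.\qed

\begin{thebibliography}{99}\small

\bibitem{BHV} B.~Bekka, P.~de la Harpe, A.~Valette. \emph{Kazhdan's Property (T)}. Cambridge Univ. Press, 2008.

\bibitem{BV} N.~Berline, M.~Vergne. The equivariant index and Kirillov's character formula. \emph{Amer. J. Math.} 107 (1985), 1159--1190.

\bibitem{BCM} A.~J.~Berrick, I.~Chatterji, G.~Mislin. From acyclic groups to the Bass conjecture for amenable groups. \emph{Math. Ann.} 329 (2004), 597--621.

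\bibitem{BG} J.~Block, E.~Getzler. Equivariant cyclic homology and equivariant differential forms. \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 493--527.

\bibitem{Co} A.~Connes. \emph{Noncommutative Geometry}. Academic Press, 1994.

\bibitem{DS} M.~Dimassi, J.~Sj\"ostrand. \emph{Spectral Asymptotics in the Semi-Classical Limit}. Cambridge Univ. Press, 1999.

\bibitem{ENN} G.~Elliott, T.~Natsume, R.~Nest. The Atiyah--Singer index theorem as passage to the classical limit in quantum mechanics. \emph{Comm. Math. Phys.} 182 (1996), 505--533.

\bibitem{Fe} B.~Fedosov. \emph{Deformation Quantization and Index Theory}. Akademie Verlag, 1996.

\bibitem{GS} E.~Getzler, A.~Szenes. On the Chern character of a theta-summable Fredholm module. \emph{J. Funct. Anal.} 84 (1989), 343--357.

\bibitem{GKN} A.~Gorokhovsky, N.~de Kleijn, R.~Nest. Equivariant algebraic index theorem. arXiv:1701.04041.

\bibitem{dG} M.~de Gosson. On the Weyl representation of metaplectic operators. \emph{Lett. Math. Phys.} 72 (2005), 129--142.

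\bibitem{GHW} E.~Guentner, N.~Higson, S.~Weinberger. The Novikov conjecture for linear groups. \emph{Publ. Math. IH\'ES} 101 (2005), 243--268.

\bibitem{HK} N.~Higson, G.~Kasparov. $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space. \emph{Invent. Math.} 144 (2001), 23--74.

\bibitem{HKT} N.~Higson, G.~Kasparov, J.~Trout. A Bott periodicity theorem for infinite dimensional Euclidean space. \emph{Adv. Math.} 135 (1998), 1--40.

\bibitem{JLO} A.~Jaffe, A.~Lesniewski, K.~Osterwalder. Quantum $K$-theory I. The Chern character. \emph{Comm. Math. Phys.} 118 (1988), 1--14.

\bibitem{KL} S.~Klimek, A.~Lesniewski. Chern character in equivariant entire cyclic cohomology. \emph{$K$-Theory} 4 (1991), 219--226.

\bibitem{La} V.~Lafforgue. $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes. \emph{Invent. Math.} 149 (2002), 1--95.

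\bibitem{Ma} G.~A.~Margulis. \emph{Discrete Subgroups of Semisimple Lie Groups}. Springer, 1991.

\bibitem{Me} R.~Meyer. Equivariant Kasparov theory and generalized homomorphisms. \emph{$K$-Theory} 21 (2000), 201--228.

\bibitem{NSS} V.~Nazaikinskii, A.~Savin, B.~Sternin. \emph{Elliptic Theory and Noncommutative Geometry}. Birkh\"auser, 2008.

\bibitem{OAI} OpenAI. The $\ell^1$-Bass conjecture for discrete groups. Preprint, October 2026, github.com/openai/math.

\bibitem{PR} D.~Perrot, R.~Rodsphon. An equivariant index theorem for hypoelliptic operators. arXiv:1412.5042.

\bibitem{RWW} B.~Ren, H.~Wang, Z.~Wang. Equivariant index theorem on $\R^n$ in the context of continuous fields of $C^*$-algebras. arXiv:2401.07474.

\bibitem{SS} A.~Savin, E.~Schrohe. An index formula for groups of isometric linear canonical transformations. \emph{Doc. Math.} 27 (2022), 983--1013. Section numbers refer to arXiv:2008.00734.

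\bibitem{SS3} A.~Savin, E.~Schrohe. Analytic and algebraic indices of elliptic operators associated with discrete groups of quantized canonical transformations. arXiv:1812.11550.

\bibitem{SS2} A.~Savin, E.~Schrohe. Local index formulae on noncommutative orbifolds and equivariant zeta functions for the affine metaplectic group. arXiv:2008.11075.

\bibitem{SS4} A.~Savin, E.~Schrohe. Noncommutative residues, equivariant traces, and trace expansions for an operator algebra on $\R^n$. arXiv:2303.14171.

\bibitem{SSt} A.~Savin, B.~Sternin. Index of elliptic operators for a diffeomorphism. arXiv:1106.4195.

\bibitem{Zw} M.~Zworski. \emph{Semiclassical Analysis}. Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
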